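# A four-cycle proof of Banica's theorem on small metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica classified the transitive quantum automorphism groups of metric spaces with at most seven points. We give a short proof that uses no list of graphs or colourings and no eigenvectors. Two non-commuting generators force a 4-cycle in an orbital graph. On at most seven points, a count shows that this graph is complete multipartite, and this determines the metric. We also derive the Temperley–Lieb and Fuss–Catalan descriptions directly from Tannaka–Krein duality.

## 1. The theorem and its earlier proofs

A square matrix over a unital C\*-algebra is *magic* if each row and each column consists of mutually orthogonal projections with sum 1. For a finite metric space $(X,d)$, let $H=H(X,d)$ be the universal C\*-algebra generated by the entries of a magic matrix $v=(v_{ij})_{i,j\in X}$ that commutes with the distance matrix $d$. It is a Hopf C\*-algebra with $\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$, and it coacts on $X$. The coaction is *transitive* if the only vectors $f\in\mathbb C^X$ with $vf=f$ are the constant ones.

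We call $X$ a *simplex* if all nonzero distances are equal. We call it a *product of simplices* if $X=Y\times Z$ with $|Y|,|Z|\ge2$, and distinct points are at distance $a$ when their $Y$-coordinates agree and at distance $b\ne a$ otherwise.

**Theorem** (Banica [3, Theorem 4.1]). *If $n=|X|\le7$, then one of the following holds.*

1. *The coaction of $H$ is not transitive.*
2. *$H$ is the algebra of functions on the isometry group of $X$.*
3. *$X$ is a simplex, and the category of finite-dimensional corepresentations of $H$ is the completion of the Temperley–Lieb category of parameter $\sqrt{|X|}$.*
4. *$X=Y\times Z$ is a product of simplices, and that category is the completion of the Fuss–Catalan category of parameters $\sqrt{|Y|}$ and $\sqrt{|Z|}$.*

### Previous work

The proof in [3] decomposes $d$ into colours and eigenspaces. It uses Wang's result [15] for at most three points. It then proves a cycle rule, a star rule and a bicycle rule by computing with eigenvectors, lists 24 graphs, and examines the colourings for $n=4,5,6,7$. The categories in (3) and (4) are taken from [1, 2], where they are identified through presentations by generators and relations.

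Later work classifies vertex-transitive graphs with up to 8, 11 and 12 vertices [4, 5, 12, 13], again by going through lists of graphs. Two later tools can shorten individual steps of [3]:

- the quantum orbitals of Lupini, Mančinska and Roberson [10];
- Schmidt's theorem that, in a graph of girth at least five, the rows of $v$ indexed by adjacent vertices commute [14, Theorem 3.4].

The simplest proof I can assemble from the literature is the case analysis of [3] with these tools substituted. It still sorts the colourings, and it still treats three-point spaces, rectangles and cycles separately.

### What is new

We apply Schmidt's argument to *the orbital of a pair of non-commuting rows*, instead of to a graph given in advance. An orbital graph is automatically edge-regular, and one count (Lemma 3) then identifies it. The three-point, cycle, star and bicycle rules are no longer needed, and neither are the two enumerations. No particular space ever has to be shown to have a commutative algebra.

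Section 2 quotes no results and replaces all the arguments of Sections 2–4 of [3] that lead to the classification. Lemma 1 is essentially from [10], and Lemma 2 adapts the argument of [13, 14].

Section 3 proves the statements that [3] takes from [1, 2], without using presentations. The only external results used in the proof are Woronowicz's general Peter–Weyl and Tannaka–Krein theorems.

## 2. The classification

If $v_{ij}v_{kl}\ne0$, then $i=k$ if and only if $j=l$. On the two-element subsets of $X$, take the equivalence relation generated by
$$\{i,k\}\sim\{j,l\}\quad\text{whenever}\quad v_{ij}v_{kl}\neq0 .$$
Each class is the edge set of a graph with vertex set $X$, which we call an *orbital graph*.

**Lemma 1.** *Let $\Gamma$ be an orbital graph. All edges of $\Gamma$ have the same length and lie in the same number of triangles of $\Gamma$. If the coaction is transitive, then $\Gamma$ is regular.*

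*Proof.* For a scalar matrix $T$, the row and column sums of $v$ give
$$(Tv-vT)_{il}=\sum_{j,k}(T_{ik}-T_{jl})\,v_{ij}v_{kl}.$$
Multiplying by $v_{ij}$ on the left and by $v_{kl}$ on the right isolates one term. Hence $T$ commutes with $v$ if and only if $T_{ik}=T_{jl}$ whenever $v_{ij}v_{kl}\ne0$.

It follows that the adjacency matrix $A$ of $\Gamma$ commutes with $v$. It also follows that every symmetric matrix commuting with $v$ is constant on the edges of $\Gamma$. Applying this to $d$ and to $A^2$ proves the first assertion.

Finally, $vA\mathbf 1=Av\mathbf 1=A\mathbf 1$. So transitivity makes the degree vector $A\mathbf 1$ constant. ∎

**Lemma 2.** *If $H$ is not commutative, then some orbital graph contains a 4-cycle (not necessarily induced).*

*Proof.* Suppose that $v_{ij}$ and $v_{kl}$ do not commute, so that $i\ne k$. Then $v_{ij}v_{kl}$ is not self-adjoint, so it differs from $v_{ij}v_{kl}v_{ij}$. Since row $i$ has sum 1, there is $j'\ne j$ with
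$$v_{ij}v_{kl}v_{ij'}\ne0.$$
But $\sum_{l'}v_{ij}v_{kl'}v_{ij'}=v_{ij}v_{ij'}=0$. So there is also $l'\ne l$ with
$$v_{ij}v_{kl'}v_{ij'}\ne0.$$
Therefore $\{j,l\}$, $\{l,j'\}$, $\{j',l'\}$ and $\{l',j\}$ are all edges of the orbital graph containing $\{i,k\}$. ∎

**Lemma 3.** *Let $\Gamma$ be a regular graph on $n\le7$ vertices in which every edge lies in exactly $\lambda$ triangles. If $\Gamma$ contains a 4-cycle, then its complement $\overline\Gamma$ is a disjoint union of cliques of the same size $q\le3$.*

*Proof.* Let $r\ge2$ be the degree of $\Gamma$, and let $s=n-1-r$ be the degree of $\overline\Gamma$.

If $r=2$, then $\Gamma$ is a disjoint union of cycles, one of which has length 4. So $\lambda=0$, and a second cycle would require $n\ge8$. Thus $\Gamma$ is the 4-cycle, and $\overline\Gamma$ consists of two disjoint edges.

If $r\ge3$, then $s\le2$, because $r+s\le6$ and no 3-regular graph has seven vertices. Fix a vertex $x$. At most $s(s-1)\le2$ other vertices share a $\overline\Gamma$-neighbour with $x$. So one of the $r\ge3$ neighbours $y$ of $x$ in $\Gamma$ shares none. This says that every vertex is adjacent in $\Gamma$ to an end of the edge $xy$.

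The number of vertices adjacent to an end of a given edge is $2r-\lambda$, which does not depend on the edge. Hence every vertex is adjacent to an end of *every* edge. Equivalently, the relation "equal or non-adjacent in $\Gamma$" is transitive. Its classes have $s+1\le3$ elements. ∎

**Proof of the Theorem.** The characters of $H$ are the scalar magic matrices commuting with $d$, that is, the isometries of $X$. So if $H$ is commutative, Gelfand duality gives (2).

Suppose that $H$ is not commutative and that the coaction is transitive. By Lemmas 1–3, we have $n\ge4$, and some orbital graph $\Gamma$ has as its complement a disjoint union of cliques of size $q\le3$. All edges of $\Gamma$ have the same length $b$. If $q=1$, then $X$ is a simplex.

If $q=2$ or $3$, take another orbital graph. It is a regular spanning subgraph of $\overline\Gamma$ of positive degree. It must be all of $\overline\Gamma$: this is clear for $q=2$, and it holds for $q=3$ because a triangle has no perfect matching. So all edges of $\overline\Gamma$ have the same length $a$.

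Thus $X$ is a simplex or a product of simplices. The categories in (3) and (4) are given by the Proposition below. ∎

## 3. The two diagram categories

The original proof ends at this point by citing [1, 2]. For completeness we prove what is cited. The ideas are standard: Jones's spin model [9], noncrossing partitions as in [6], and the separation of a Fuss–Catalan diagram into its two colours [7].

### Conventions

Both categories have objects $0,1,2,\dots$, and their morphisms are linear combinations of diagrams.

- A Temperley–Lieb diagram $k\to l$ joins a row of $2k$ points and a row of $2l$ points in pairs by noncrossing strings.
- A Fuss–Catalan diagram $k\to l$ has rows of $4k$ and $4l$ points, coloured $yzzy\,yzzy\cdots$. Its noncrossing strings join points of the same colour.

Composition is stacking, tensor product is juxtaposition, and the adjoint is reflection. A closed loop is replaced by the parameter of its colour. The trace $\operatorname{tr}$ is obtained by closing up a diagram.

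As in [3], these are regarded as C\*-categories. So *null* morphisms, those $t$ with $\operatorname{tr}(t^*t)=0$, are identified with zero. The *completion* adds direct sums and subobjects.

This identification changes nothing in case (3), where $n\ge4$ and there are no nonzero null morphisms [8]. It is necessary in case (4). For the square there are 12 diagrams $0\to3$, whereas even the classical isometry group has only 10 orbits on $X^3$.

### Tannaka–Krein duality

Let $V=\mathbb C^X$, with orthonormal basis $(e_x)$, and put $R=\sum_x e_x\otimes e_x$. We use Woronowicz's theorem [17] in the form given in [11, Theorem 1.1].

> Let $\mathcal C(k,l)$, for $k,l\ge0$, be linear spaces of operators $V^{\otimes k}\to V^{\otimes l}$. Suppose that they contain $R$ and the identities, and are closed under composition, tensor products and adjoints. Then there is a compact quantum group with a fundamental unitary representation $w$ on $V$ such that $\operatorname{Hom}(w^{\otimes k},w^{\otimes l})=\mathcal C(k,l)$ for all $k,l$.

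**Proposition** ([1, 2]). *For a simplex or a product of simplices of any size, the corepresentation category of $H$ is as described in (3) or (4), respectively.*

*Proof.* Regard a simplex as $Y\times Z$ with $|Z|=1$. Let $E$ be the 0–1 matrix of the relation "same $Y$-coordinate", and put
$$m(e_x\otimes e_{x'})=\delta_{xx'}e_x,\qquad u=\sum_x e_x .$$
Note that $R=m^*u$. For a unitary matrix $w$ over a C\*-algebra, we claim that
$$w\text{ is magic and commutes with }d\iff m,u,E\text{ are intertwiners for }w.\tag{$*$}$$
Indeed, the condition on $m$ reads $w_{ij}w_{il}=\delta_{jl}w_{ij}$, and idempotent contractions are projections. The conditions on $u$ and $u^*$ say that rows and columns have sum 1. For a product of simplices, $d=bJ+(a-b)E-aI$, where the all-ones matrix $J$ commutes with every magic matrix. For a simplex, both $d$ and $E=I$ commute with every magic matrix. This proves $(*)$.

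*Step 1: diagrams as operators.* Let $D:k\to l$ be a Temperley–Lieb diagram. In each row, mark the intervals between points $2i-1$ and $2i$. Shade the regions of $D$ that touch marked intervals. These regions are discs, and they define a noncrossing partition $\pi(D)$ of the marked intervals. Let $|D|$ be its number of blocks.

For a finite set $S$, let $T_S(D)$ be the $S^l\times S^k$ matrix with entry 1 when the labels are constant on each block, and entry 0 otherwise. Put
$$F_S(D)=\delta^{(k+l)/2-|D|}\,T_S(D),\qquad \delta=\sqrt{|S|}.$$
This respects identities, tensor products and adjoints.

To check composition, stack $D:k\to l$ and $D':l\to p$, obtaining a diagram $D''$ together with $L$ loops. Suppose that $c$ shaded regions of the stacked picture meet neither outer row. Each of them carries a free label, so
$$T_S(D')T_S(D)=\delta^{2c}\,T_S(D'').$$
The shaded surface has $|D''|+c$ components. It has $L-c$ holes, since $c$ of the loops are outer boundaries of components. It is made of $|D|+|D'|$ discs glued along $l$ intervals. Computing its Euler characteristic in both ways gives
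$$|D|+|D'|-l=|D''|+2c-L .$$
Hence $F_S(D')F_S(D)=\delta^LF_S(D'')$, as required.

For a simplex, put $F=F_X$. For a product, split each Fuss–Catalan diagram $D$ into its one-coloured diagrams $D_y$ and $D_z$, and put
$$F(D)=F_Y(D_y)\otimes F_Z(D_z),$$
using $V^{\otimes k}=(\mathbb C^Y)^{\otimes k}\otimes(\mathbb C^Z)^{\otimes k}$. In both cases $F$ is a tensor \*-functor. Let $\mathcal C$ be its image.

Up to scalars, $m$ and $u$ are the images of $|\cup|$ and $\cap$, with each string doubled in the two-coloured case. In that case $E$ comes from two vertical $y$-strings with a $z$-cup and a $z$-cap between them. So $m,u,E\in\mathcal C$.

The diagram $0\to2$ made of nested caps is sent exactly to $R$. Hence $\operatorname{tr}(t^*t)=\operatorname{Tr}(F(t)^*F(t))$, and the kernel of $F$ consists precisely of the null morphisms. Thus $\mathcal C$ is isomorphic to the diagram C\*-category.

*Step 2: $\mathcal C(k,l)\subseteq\operatorname{Hom}(v^{\otimes k},v^{\otimes l})$.* By $(*)$, the operators $m,u,E,R$ and their adjoints are intertwiners for $v$. Bending legs with $R$, it suffices to treat diagrams $D:0\to k$.

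Put $\sigma=\pi(D_y)$ and $\rho=\pi(D_z)$. No $y$-string enters a shaded region of $D_z$, so $\rho$ refines $\sigma$. For a simplex, put $\rho=\sigma=\pi(D)$. Then $F(D)$ is a multiple of
$$\xi_{\rho,\sigma}=\sum e_{x_1}\otimes\dots\otimes e_{x_k},$$
where the sum is over tuples whose $Y$-coordinates are constant on the blocks of $\sigma$ and whose $Z$-coordinates are constant on the blocks of $\rho$.

We show by induction on $k$ that $\xi_{\rho,\sigma}$ is fixed by $v^{\otimes k}$ whenever $\rho,\sigma$ are noncrossing and $\rho$ refines $\sigma$. The case $k=0$ is trivial.

A noncrossing partition of a nonempty interval has a block that is an interval. So we can choose an interval block $B$ of $\sigma$, and then an interval block $B'\subseteq B$ of $\rho$. Delete one point of $B'$ from both partitions. The resulting vector is fixed by induction, and we recover $\xi_{\rho,\sigma}$ from it as follows.

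- If $|B|=1$, insert $u$.
- If $|B'|>1$, apply $m^*$ to a neighbouring leg in $B'$.
- If $|B'|=1<|B|$, apply $(I\otimes E)m^*$ or $(E\otimes I)m^*$ to a neighbouring leg in $B$.

Each of these operations is an intertwiner, which completes the induction.

*Step 3: the reverse inclusion.* Let $w$ be the unitary associated with $\mathcal C$ by Tannaka–Krein duality. By $(*)$, it is magic and commutes with $d$. So $v_{ij}\mapsto w_{ij}$ defines a \*-homomorphism on $H$, and
$$\operatorname{Hom}(v^{\otimes k},v^{\otimes l})\subseteq\operatorname{Hom}(w^{\otimes k},w^{\otimes l})=\mathcal C(k,l).$$

Finally, the entries of $v$ are self-adjoint and generate $H$. By the Peter–Weyl theorem [16], every finite-dimensional corepresentation is therefore equivalent to a direct sum of subcorepresentations of the $v^{\otimes k}$. So the corepresentation category is the completion of $\mathcal C$. ∎

## References

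1. T. Banica, *Symmetries of a generic coaction*, Math. Ann. 314 (1999), 763–780.
2. T. Banica, *Quantum groups and Fuss–Catalan algebras*, Comm. Math. Phys. 226 (2002), 221–232.
3. T. Banica, *Quantum automorphism groups of small metric spaces*, Pacific J. Math. 219 (2005), 27–51. Numbering as in arXiv:math/0304025.
4. T. Banica, *Quantum automorphism groups of homogeneous graphs*, J. Funct. Anal. 224 (2005), 243–280.
5. T. Banica and J. Bichon, *Quantum automorphism groups of vertex-transitive graphs of order ≤ 11*, J. Algebraic Combin. 26 (2007), 83–105.
6. T. Banica and R. Speicher, *Liberation of orthogonal Lie groups*, Adv. Math. 222 (2009), 1461–1501.
7. D. Bisch and V. F. R. Jones, *Algebras associated to intermediate subfactors*, Invent. Math. 128 (1997), 89–157.
8. V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983), 1–25.
9. V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.
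10. M. Lupini, L. Mančinska and D. E. Roberson, *Nonlocal games and quantum permutation groups*, J. Funct. Anal. 279 (2020), 108592.
11. S. Malacarne, *Woronowicz Tannaka–Krein duality and free orthogonal quantum groups*, Math. Scand. 122 (2018), 151–160. Numbering as in arXiv:1602.04807.
12. J. Schanz, *Quantum symmetries of vertex-transitive graphs on 12 vertices*, J. Noncommut. Geom. 20 (2026), 1029–1094.
13. S. Schmidt, *The Petersen graph has no quantum symmetry*, Bull. Lond. Math. Soc. 50 (2018), 395–400.
14. S. Schmidt, *On the quantum symmetry of distance-transitive graphs*, Adv. Math. 368 (2020), 107150. Numbering as in arXiv:1906.06537.
15. S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998), 195–211.
16. S. L. Woronowicz, *Compact matrix pseudogroups*, Comm. Math. Phys. 111 (1987), 613–665.
17. S. L. Woronowicz, *Tannaka–Krein duality for compact matrix pseudogroups. Twisted SU(N) groups*, Invent. Math. 93 (1988), 35–76.
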